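\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Similarity and Tetrablock Contractions]{Dilation up to similarity and twisted functional models for tetrablock contractions}
\author{Claude}
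\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Arveson and Paulsen, a commuting operator tuple is similar to one with a normal boundary dilation exactly when its rational functional calculus is completely bounded. Ball and Sau constructed a pseudo-commutative lift for every tetrablock contraction; it is a tetrablock isometry when two commutators formed from the fundamental operators vanish. Mandal and Ray recently found tetrablock contractions with no tetrablock isometric lift at all, but their examples acquire one after a similarity of condition number at most $4$. We show that rational dilation on the tetrablock fails even up to similarity.
(i) For every $n$ we construct a nilpotent matrix tetrablock contraction which violates the von Neumann inequality for $n\times n$ matrix polynomials by a factor of order $\sqrt n$.
(ii) We construct a pure tetrablock contraction which is not similar to any triple having a tetrablock isometric lift, although the two commutators have arbitrarily small trace norm.
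(iii) We obtain a contractive functional calculus which is not completely bounded on every irreducible bounded symmetric domain of rank at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bC^d$ be a bounded domain and let $\bfT$ be a commuting $d$-tuple of Hilbert space operators with joint spectrum in $\overline\Omega$. For $n\ge1$ put
$$
\kappa_n(\bfT)=\sup_R\|R(\bfT)\|,\qquad \kappa(\bfT)=\sup_n\kappa_n(\bfT),
$$
where $R$ runs over the $n\times n$ rational matrix functions which have no poles on $\overline\Omega$ and have norm at most $1$ there. One calls $\overline\Omega$ a {\em spectral set} for $\bfT$, and $\bfT$ an {\em $\Omega$-contraction}, if $\kappa_1(\bfT)=1$. If $\kappa(\bfT)=1$, then $\overline\Omega$ is a {\em complete spectral set}. Arveson \cite{Arveson} proved that the second condition holds exactly when $\bfT$ dilates to an {\em $\Omega$-unitary}, that is, to a commuting normal tuple with spectrum in the distinguished boundary. Equivalently, $\bfT$ lifts to an {\em $\Omega$-isometry}, the restriction of an $\Omega$-unitary to an invariant subspace. The {\em rational dilation problem} asks whether $\kappa_1(\bfT)=1$ forces $\kappa(\bfT)=1$.

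The size of $\kappa(\bfT)$ also has a meaning. By Paulsen's similarity theorem \cite[Theorem 9.1]{PaulsenBook}, it is the least value of $\|S\|\,\|S^{-1}\|$ among invertible operators $S$ for which $S\bfT S^{-1}$ has an $\Omega$-isometric lift, and it is infinite if there is no such $S$. We say that \textbf{rational dilation holds up to similarity} on $\Omega$ if $\kappa(\bfT)<\infty$ for every $\Omega$-contraction $\bfT$.

Rational dilation holds on the disk, the bidisk \cite{Ando} and the symmetrized bidisk \cite{AY}, and fails on the tridisk \cite{Parrott}. Pisier's solution of the Halmos problem \cite{Pisier} gives an operator with $\kappa_1<\infty$ and $\kappa=\infty$ over the disk. There one necessarily has $\kappa_1>1$, by the Sz.-Nagy dilation theorem.

Our subject is the tetrablock
$$
\bE=\{(x_{11},x_{22},\det X)\colon X=[x_{ij}]\in\bC^{2\times2},\ \|X\|<1\}
$$
of Abouhajar, White and Young \cite{AWY}. Let $(A,B,T)$ be a tetrablock contraction, let $D_{T^*}=(I-TT^*)^{1/2}$, and let $\cD_{T^*}$ be the closure of its range. Bhattacharyya \cite{Bhat} showed that the equations
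\begin{equation}\label{fund}
A^*-BT^*=D_{T^*}G_1D_{T^*},\qquad B^*-AT^*=D_{T^*}G_2D_{T^*}
\end{equation}
have unique solutions $G_1,G_2\in\cB(\cD_{T^*})$, the {\em fundamental operators} of $(A^*,B^*,T^*)$. The lifting theorem of Ball and Sau \cite[Theorem 3.1]{BS} uses them to lift $(A,B,T)$ to a triple $(V_1,V_2,V_3)$ in which $V_3$ is the minimal isometric lift of $T$. When $T$ is {\em pure}, meaning that $T^{*k}\to0$ strongly, this lift is
\begin{equation}\label{lift}
(V_1,V_2,V_3)=(M_{G_1^*+zG_2},\,M_{G_2^*+zG_1},\,M_z)\quad\text{on }H^2(\cD_{T^*}).
\end{equation}
In general the lift is only {\em pseudo-commutative}: $V_1$ and $V_2$ commute with $V_3$ but perhaps not with one another. It is a tetrablock isometry exactly when
\begin{equation}\label{com}
[G_1,G_2]=0,\qquad [G_1^*,G_1]-[G_2^*,G_2]=0,
\end{equation}
and then $(A,B,T)$ is called {\em special}.

The rational dilation problem for $\bE$ was left open in \cite{BS}, an obstruction proposed by Pal \cite{Pal} having turned out not to be one \cite{BSrev}. It has now been settled in the negative by Mandal and Ray \cite{MR}. They compute the cotangent operator space of $\bE$ at the origin and deduce that $\kappa(\bfT)>1$ for some tetrablock contraction whose entries have the Parrott form $\left[\begin{smallmatrix}0&A_j\\0&0\end{smallmatrix}\right]$, $j=1,2,3$. Failure on related domains is proved in \cite{GMPP,PT}. Examples of Parrott form cannot decide the question up to similarity. For these, $r(\bfT)$ is $r(0)I$ plus the off-diagonal entry $\sum_j\partial_jr(0)A_j$. This entry is a contractive linear function of $r$ of rank at most $3$, so its completely bounded norm is at most $3$ by Auerbach's lemma. Hence $\kappa(\bfT)\le4$ for all such tetrablock contractions and for all their direct sums.

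We prove that {\em rational dilation on the tetrablock does not hold even up to similarity}. Theorem \ref{T:nilpotent} gives, for every $n$, a tetrablock contraction $\bfT$ consisting of nilpotent matrices such that
$$
\kappa_n(\bfT)\ge c\sqrt n,
$$
with $c>0$ an absolute constant. The size of the matrices and the degree of the test polynomial grow only polynomially in $n$. Theorem \ref{T:main} then gives a pure tetrablock contraction with $\kappa(\bfT)=\infty$ for which both expressions in \eqref{com} have arbitrarily small trace norm. Thus the pseudo-commutative lift of \cite{BS} cannot in general be replaced by a tetrablock isometric lift, even if one gives up minimality of $V_3$, allows an equivalent Hilbert space norm, and assumes \eqref{com} up to a small trace-class error. The construction applies as well to the irreducible bounded symmetric domains of rank at least two (Corollary \ref{C:domains}). We know of no earlier example, on any bounded domain in $\bC^d$, with $\kappa_1=1$ and $\kappa=\infty$.

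The examples come from a functional model over the tube above the light cone in $\bR^3$. The cone has infinitely many extreme rays, and long thin regions along $n$ of them meet only near the vertex. We compress multiplication operators to the Fourier subspace of each region. We then join the $n$ resulting models at both ends, inserting a unitary matrix $U_j$ at the far end of the $j$-th one. Placing noncommuting unitaries in a corner of a commuting tuple is Parrott's idea \cite{Parrott}. Using coefficients which satisfy an $\ell^2$ estimate, and testing them against their complex conjugates, is familiar from the work of Paulsen \cite{Paulsen92} and Pisier \cite{Pisier}. The main point here is that the geometry of the cone lets us make the resulting functional calculus {\em contractive} by a similarity whose condition number does not depend on $n$.

Section \ref{S:cone} contains the function theory we need and the choice of the matrices $U_j$. In Section \ref{S:model} we build the model and prove that it is contractive. Section \ref{S:examples} derives the results on tetrablock contractions.

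\section{The tetrablock and the light cone}\label{S:cone}

Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line. In particular they never depend on $n$. Inner products are linear in the first variable.

\subsection{From the tetrablock to a tube domain}
Let $\bS$ be the set of symmetric complex $2\times2$ matrices $Y=[y_{ij}]$ with $\|Y\|<1$, and put
$$
\varpi(Y)=(y_{11},y_{22},\det Y).
$$
We use the following facts from \cite[Section 2]{AWY}. First, $\varpi(\bS)=\bE$, and hence $\varpi(\overline\bS)=\overline\bE$. In particular, $(a,b,t)\mapsto(\lambda a,\lambda b,\lambda^2t)$ maps $\overline\bE$ into itself when $|\lambda|\le1$. Second,
\begin{equation}\label{Psi}
\Big|\frac{a+st}{1+sb}\Big|\le1,\quad \Big|\frac{b+st}{1+sa}\Big|\le1\qquad\text{for }(a,b,t)\in\overline\bE,\ |s|<1 .
\end{equation}
Third, $\overline\bE$ is polynomially convex. Consequently a commuting triple $\bfT$ is a tetrablock contraction as soon as $\|q(\bfT)\|\le\sup_\bE|q|$ for all scalar polynomials $q$ (see \cite{Bhat}).

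Write points of $\bR^3$ as $\xi=(\xi_0,\xi')\in\bR\times\bR^2$ and set $\one=(1,0,0)$. The \textbf{light cone} and the tube above it are
$$
\Lambda=\{\xi\colon\xi_0>|\xi'|\},\qquad\cT=\bR^3+i\Lambda .
$$
For $z\in\overline\cT$ and a parameter $\sigma>0$ let
$$
Z(z)=\begin{bmatrix}z_0+z_1&z_2\\z_2&z_0-z_1\end{bmatrix},\qquad
Y_\sigma(z)=(Z(z)-i\sigma I)(Z(z)+i\sigma I)^{-1}.
$$
The map $Z$ identifies $\cT$ with the symmetric matrices having positive definite imaginary part. So the Cayley transform $Y_\sigma$ is continuous on $\overline\cT$ and maps $\cT$ biholomorphically onto $\bS$, with inverse given by
\begin{equation}\label{Cayley}
Z=i\sigma\big(2(I-Y)^{-1}-I\big).
\end{equation}
For real $x$ we have $\|Z(x)\|=|x_0|+|x'|$.

Let $\cA$ be the algebra of bounded continuous functions on $\overline\cT$ which are holomorphic on $\cT$, with the supremum norm. It contains $q\circ\varpi\circ Y_\sigma$ for every polynomial $q$, and it contains $e^{i\xi\cdot z}$, with norm $1$, for every $\xi\in\overline\Lambda$.

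We use the Fourier transform $\widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$. For open $E\subset\bR^3$, let $L^2_E$ be the space of square-integrable functions on $\bR^3$, scalar or vector valued according to context, whose Fourier transforms vanish almost everywhere off $E$. By the Paley--Wiener theorem for tubes \cite[Chapter III]{SW}, $L^2_\Lambda$ is the space of boundary values of the Hardy space $H^2(\cT)$. On this space the Fourier multiplier $\tau$ with symbol $e^{-\xi_0}$ is the map $g\mapsto g(\cdot+i\one)$. Hence each $f\in\cA$ multiplies $L^2_\Lambda$ into itself, and
\begin{equation}\label{tau}
\tau(fg)=f(\cdot+i\one)\,\tau g .
\end{equation}
Multiplying $g$ by a character shows that both statements hold on $L^2_{\xi+\Lambda}$ for every $\xi\in\bR^3$.

Call two open sets $E,E'$ \textbf{spacelike separated} if no difference $\xi-\zeta$ with $\xi\in E$, $\zeta\in E'$ lies in $\Lambda\cup(-\Lambda)$.

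\begin{lemma}\label{L:causal}
Let $f\in\cA$, $w=\re f$, and let $g\in L^2_E$, $h\in L^2_{E'}$ with $E,E'$ open.
\begin{enumerate}
\item We have $fg\in L^2_{E+\Lambda}$ and $\overline fg\in L^2_{E-\Lambda}$.
\item If $E$ and $E'$ are spacelike separated, then $\langle wg,h\rangle=0$.
\item If $\xi_0<\zeta_0$ for all $\xi\in E$, $\zeta\in E'$, then $\langle fg,h\rangle=2\langle wg,h\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $E+\Lambda$ contains $E$ and is a countable union of translates of $\Lambda$. So $L^2_{E+\Lambda}$ contains $g$ and is invariant under multiplication by $f$. Complex conjugation gives the other half of (1). By (1), the hypothesis of (2) makes both $\langle fg,h\rangle$ and $\langle\overline fg,h\rangle$ vanish, and the hypothesis of (3) makes the second one vanish.
\end{proof}

\subsection{Functions with positive real part}
The real part of a function in $\cA$ may oscillate rapidly on $\bR^3$. If it is nonnegative, however, its averages at unit scale are controlled by its values inside the tube.

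\begin{lemma}\label{L:weight}
For each Schwartz function $k$ on $\bR^3$ there is a constant $C_k$ with the following property. If $f\in\cA$, $w=\re f\ge0$ on $\overline\cT$, and $w_*(x)=w(x+i\one)$, then
\begin{equation}\label{average}
\int_{\bR^3}\big(w(x)+w_*(x)\big)|k(x-y)|\,dx\le C_k\,w_*(y)\qquad(y\in\bR^3),
\end{equation}
and for every square-integrable vector-valued $g$,
\begin{equation}\label{convolve}
\int_{\bR^3}(w+w_*)\|k*g\|^2\le C_k\|k\|_{L^1}\int_{\bR^3}w_*\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(x_0,su)$, with $s\ge0$ and $u\in\bR^2$ a unit vector. The function
$$
(\alpha,\beta)\mapsto w\big(y+\tfrac\alpha2(1,u)+\tfrac\beta2(1,-u)\big)
$$
is nonnegative and separately harmonic on the product of two upper half-planes. It equals $w_*(y)$ at $(i,i)$ and $w_*(y+x)$ at $(i+x_0+s,\,i+x_0-s)$. Harnack's inequality gives $h(i+t)\le(1+|t|)^2h(i)$ for real $t$ and nonnegative harmonic $h$ on the upper half-plane. Applying it in each variable, we get
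\begin{equation}\label{Harnack}
w_*(y+x)\le(1+2|x|)^4\,w_*(y).
\end{equation}
This proves the part of \eqref{average} involving $w_*(x)$. For the other part, use the bound $|k(t,x')|\le C_k'(1+t^2)^{-1}(1+|x'|)^{-7}$ and the Poisson formula
$$
w_*(x)=\frac1\pi\int_\bR\frac{w(x+t\one)}{1+t^2}\,dt .
$$
They give
$$
\int_{\bR^3}w(y+x)|k(x)|\,dx\le\pi C_k'\int_{\bR^2}\frac{w_*(y+(0,x'))}{(1+|x'|)^7}\,dx',
$$
and \eqref{Harnack} completes the proof of \eqref{average}. Finally, \eqref{convolve} follows from \eqref{average} and the inequality $\|(k*g)(x)\|^2\le\|k\|_{L^1}\int|k(x-y)|\,\|g(y)\|^2dy$.
\end{proof}

\subsection{A family of unitary matrices}
The next lemma is a standard fact about random matrices. We include the usual net argument.

\begin{lemma}\label{L:unitaries}
For each $n$ there are $n\times n$ unitary matrices $U_1,\dots,U_n$ with
\begin{equation}\label{ell2}
\Big\|\sum_{j=1}^na_jU_j\Big\|\le8\Big(\sum_{j=1}^n|a_j|^2\Big)^{1/2}\qquad(a\in\bC^n).
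\end{equation}
Equivalently, $\sum_j|\langle U_jx,y\rangle|^2\le64\|x\|^2\|y\|^2$ for all $x,y\in\bC^n$.
\end{lemma}

\begin{proof}
Take the $U_j$ independent and Haar distributed. For unit vectors $a,x,y\in\bC^n$ put $X(a,x,y)=\re\sum_ja_j\langle U_jx,y\rangle$. The $j$-th summand is distributed as $|a_j|$ times one coordinate of a uniformly distributed unit vector in $\bR^{2n}$. That coordinate is symmetric, and its even moments are at most those of a centered Gaussian of variance $1/(2n)$. So the mean of $e^{sX}$ is at most $e^{s^2/(4n)}$. Taking $s=8n$ shows that $X>4$ has probability at most $e^{-16n}$.

The unit sphere of $\bC^n$ has a $\frac16$-net with at most $13^{2n}$ points, and $13^{6}<e^{16}$. Hence for some choice of the $U_j$ we have $X\le4$ whenever $a,x,y$ all lie in the net. The maximum $m$ of $X$ over all unit vectors then satisfies $m\le4+\frac36m$, so $m\le8$.
\end{proof}

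The entrywise conjugates $\overline U_j$ satisfy \eqref{ell2} as well.

\section{A twisted functional model}\label{S:model}

Fix $n\ge1$ and unitaries $U_1,\dots,U_n$ as in Lemma \ref{L:unitaries}. In this section we use them to construct a contractive representation of $\cA$.

\subsection{The frequency sets}
For $1\le j\le2n$ set
$$
u_j=\Big(\cos\frac{(2j-1)\pi}{2n},\ \sin\frac{(2j-1)\pi}{2n}\Big),\qquad\nu_j=3n(1,u_j)\in\partial\Lambda .
$$
Changing the sign of the last coordinate interchanges $\nu_j$ and $\nu_{2n+1-j}$. For $j\ne k$,
\begin{equation}\label{separation}
|u_j-u_k|\ge2\sin\frac\pi{2n}\ge\frac2n,\qquad|\nu_j-\nu_k|\ge6 .
\end{equation}
Put $\theta=1/(2n^2)$ and $\ell=3n+\theta$. For $1\le j\le n$ let
$$
\eta_j=\nu_j+\theta\one,\qquad e_j(x)=e^{i\eta_j\cdot x},\qquad\Lambda_j=\Lambda\cap(\eta_j-\Lambda).
$$
Thus $\Lambda_j$ is a thin double cone joining $0$ to the point $\eta_j$, which lies at height $\xi_0=\ell$. Finally define the open sets
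$$
S_0=\{\xi\in\Lambda\colon\xi_0<1\},\qquad S_j=\{\xi\in\Lambda_j\colon1<\xi_0<\ell-1\}\quad(1\le j\le n).
$$
The set $S_0$ does not depend on $n$ and lies in the ball of radius $\sqrt2$ about $0$. Also $S_j-\eta_j=-S_j$ for $j\ge1$.

\begin{lemma}\label{L:geometry}
{\rm(1)} The sets $S_1,\dots,S_n$ are pairwise spacelike separated.

\noindent{\rm(2)} For $1\le j\le n$ let $E_j=S_0\cup S_j\cup(\eta_j-S_0)$. Then $(E_j+\Lambda)\cap(E_j-\Lambda)$ equals $E_j$ up to a null set.
\end{lemma}

\begin{proof}
(1) The linear functional $\xi\mapsto\xi_0-u_j\cdot\xi'$ is positive on $\Lambda$ and equals $\theta$ at $\eta_j$, so it is less than $\theta$ on $\Lambda_j$. Let $\xi\in\Lambda_j\cap\Lambda_k$ with $j\ne k$. Adding the inequalities for $j$ and $k$ and using $|\xi'|<\xi_0$, we get $(2-|u_j+u_k|)\xi_0<2\theta=n^{-2}$. By \eqref{separation},
$$
2-|u_j+u_k|=\frac{|u_j-u_k|^2}{2+|u_j+u_k|}\ge n^{-2},
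$$
and so $\xi_0<1$. Now if $\xi\in S_j$, $\zeta\in S_k$ and $\zeta-\xi\in\Lambda$, then $\xi\in\Lambda_j\cap\Lambda_k$. This is impossible because $\xi_0>1$.

(2) The intersection contains $E_j$ since $E_j$ is open. Conversely, suppose $\xi\in(\alpha+\Lambda)\cap(\beta-\Lambda)$ with $\alpha,\beta\in E_j$. If $\xi_0<\ell-1$, then $\alpha\in S_0\cup S_j\subset\Lambda$, so $\xi\in\Lambda$. If $\xi_0>1$, then $\beta\in S_j\cup(\eta_j-S_0)\subset\eta_j-\Lambda$, so $\xi\in\eta_j-\Lambda$. Therefore $\xi\in E_j$ unless $\xi_0=1$ or $\xi_0=\ell-1$.
\end{proof}

\subsection{The model representation}
Using $\bC^n$-valued functions, we define the \textbf{model space}
$$
\cH=L^2_{S_0}\oplus\Big(\bigoplus_{j=1}^nL^2_{S_j}\Big)\oplus L^2_{-S_0}.
$$
Let $P_j$ be the orthogonal projection of $L^2(\bR^3,\bC^n)$ onto $L^2_{S_j}$ for $0\le j\le n$, and let $P_-$ be the projection onto $L^2_{-S_0}$. The matrices $U_j$ act pointwise, and we write a function for the operator of multiplication by it. For $f\in\cA$ define an operator on $\cH$ by
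\begin{equation}\label{rho}
\rho(f)=\begin{bmatrix}
P_0f&0&0\\[2pt]
\operatorname{col}_j[P_jf]&\operatorname{diag}_j[P_jf]&0\\[2pt]
\sum_jU_jP_-\overline e_jf&\operatorname{row}_j[U_jP_-\overline e_jf]&P_-f
\end{bmatrix},
\end{equation}
where $j$ runs from $1$ to $n$.

\begin{proposition}\label{P:hom}
The map $\rho\colon\cA\to\cB(\cH)$ is a unital algebra homomorphism.
\end{proposition}

\begin{proof}
Fix $j$, and let $P$ be the projection onto $L^2_{E_j}$. By Lemma \ref{L:causal}(1), the operator $Pf_1f_2P$ is unchanged if we insert between $f_1$ and $f_2$ the projections onto $L^2_{E_j-\Lambda}$ and $L^2_{E_j+\Lambda}$. Their product is $P$ by Lemma \ref{L:geometry}(2). So compression to $L^2_{E_j}$ is a unital homomorphism on $\cA$; in other words, this subspace is semi-invariant in the sense of Sarason \cite{Sarason}.

Decompose $L^2_{E_j}=L^2_{S_0}\oplus L^2_{S_j}\oplus L^2_{\eta_j-S_0}$, and identify the last summand with $L^2_{-S_0}$ through multiplication by $\overline e_j$. By Lemma \ref{L:causal}(1) the compression is lower triangular:
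$$
\begin{bmatrix}P_0f&0&0\\P_jf&P_jf&0\\P_-\overline e_jf&P_-\overline e_jf&P_-f\end{bmatrix}
=:\begin{bmatrix}\alpha(f)&0&0\\\beta_j(f)&\mu_j(f)&0\\\delta_j(f)&\gamma_j(f)&\omega(f)\end{bmatrix}.
$$
The entries $\alpha$ and $\omega$ do not depend on $j$, and all entries commute with the pointwise action of constant matrices. Multiplicativity in the lower left corner reads
$$
\delta_j(f_1f_2)=\delta_j(f_1)\alpha(f_2)+\gamma_j(f_1)\beta_j(f_2)+\omega(f_1)\delta_j(f_2).
$$
Multiplying by $U_j$ and summing over $j$ gives the lower left entry of the identity $\rho(f_1f_2)=\rho(f_1)\rho(f_2)$. The other entries involve only one $j$ at a time and follow directly from the corresponding entries for the compression. Finally $\beta_j(1),\gamma_j(1),\delta_j(1)$ all vanish, so $\rho(1)=I$.
\end{proof}

\subsection{Renorming the model}
Let $\Delta$ denote the Fourier multiplier with symbol $e^{|\xi_0|}$ on either $L^2_{S_0}$ or $L^2_{-S_0}$, so that $I\le\Delta\le eI$. For $0<\eps\le1$ put
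\begin{equation}\label{renorm}
\rho_\eps(f)=\Xi\,\rho(f)\,\Xi^{-1},\qquad\Xi=\Delta^{-1}\oplus\eps I\oplus\eps^2\Delta .
\end{equation}
The powers of $\eps$ shrink the off-diagonal entries. The operator $\Delta$ moves the first and last diagonal entries into the interior of the tube. Indeed, $\tau=\Delta^{-1}$ on $L^2_{S_0}$ and $\tau=\Delta$ on $L^2_{-S_0}$, and both $S_0$ and $-S_0$ lie in $\Lambda-2\cdot\one$. So by \eqref{tau} these two entries of $\rho_\eps(f)$ are
\begin{equation}\label{diagonal}
\Delta^{-1}P_0f\Delta=P_0f(\cdot+i\one),\qquad\Delta P_-f\Delta^{-1}=P_-f(\cdot+i\one).
\end{equation}

\begin{thm}\label{T:contractive}
There is an $\eps\in(0,1]$, independent of $n$, such that $\|\rho_\eps(f)\|\le\|f\|$ for all $f\in\cA$.
\end{thm}

\begin{proof}
We first show that $\re\rho_\eps(f)\ge0$ whenever $w=\re f\ge0$ on $\overline\cT$. Put $w_*=w(\cdot+i\one)$. Let $v=(g,(g_j)_{j=1}^n,h)\in\cH$, write $\widetilde g=\Delta g$ and $\widetilde h=\Delta h$, and define $q_1,q_2,q_3\ge0$ by
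$$
q_1^2=\int w_*\|g\|^2,\qquad q_2^2=\sum_j\int w\|g_j\|^2,\qquad q_3^2=\int w_*\|h\|^2 .
$$
Lemma \ref{L:causal}(3) applies to each off-diagonal entry of \eqref{rho}, the relevant pairs $(E,E')$ being $(S_0,S_j)$, $(-S_j,-S_0)$ and $(S_0-\eta_j,-S_0)$. Together with \eqref{diagonal} this gives
\begin{equation}\label{form}
\re\langle\rho_\eps(f)v,v\rangle=q_1^2+q_2^2+q_3^2+2\re(\eps I_1+\eps I_2+\eps^2I_3),
\end{equation}
where
$$
I_1=\Big\langle w\widetilde g,\sum_jg_j\Big\rangle,\quad
I_2=\Big\langle w\sum_j\overline e_jU_jg_j,\widetilde h\Big\rangle,\quad
I_3=\sum_j\langle w\overline e_jU_j\widetilde g,\widetilde h\rangle .
$$
On each of $L^2_{S_0}$ and $L^2_{-S_0}$, the operator $\Delta$ is convolution with a Schwartz function which does not depend on $n$. Hence \eqref{convolve} gives
\begin{equation}\label{tilde}
\int(w+w_*)\|\widetilde g\|^2\le Cq_1^2,\qquad\int(w+w_*)\|\widetilde h\|^2\le Cq_3^2 .
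\end{equation}

\smallskip\noindent{\em The terms $I_1$ and $I_2$.}
We have $g_j\in L^2_{S_j}$ and $\overline e_jU_jg_j\in L^2_{-S_j}$. By Lemmas \ref{L:geometry}(1) and \ref{L:causal}(2), each of these two families is orthogonal with respect to the weight $w$. Thus
$$
\int w\Big\|\sum_jg_j\Big\|^2=\int w\Big\|\sum_j\overline e_jU_jg_j\Big\|^2=q_2^2 .
$$
The Cauchy--Schwarz inequality and \eqref{tilde} now give $|I_1|\le Cq_1q_2$ and $|I_2|\le Cq_2q_3$.

\smallskip\noindent{\em The term $I_3$.}
Put $\phi_j(x)=\langle U_j\widetilde g(x),\widetilde h(x)\rangle_{\bC^n}$, so that $I_3=\sum_j\int w\overline e_j\phi_j$. By Lemma \ref{L:unitaries},
\begin{equation}\label{phi}
\sum_j|\phi_j(x)|^2\le64\,\|\widetilde g(x)\|^2\,\|\widetilde h(x)\|^2 .
\end{equation}
Each $\phi_j$ is integrable. Its Fourier transform is supported in the closure of $S_0+S_0$, and hence in the ball $|\xi|\le3$.

Fix Schwartz functions $k_1,k_2$, independent of $n$, such that $\widehat k_1=1$ for $|\xi|\le4$, $\widehat k_2$ is supported in the open unit ball, and $k_2(0)=1$. The Fourier transform of $k_1k_2$ is $(2\pi)^{-3}\widehat k_1*\widehat k_2$, which equals $1$ for $|\xi|\le3$. So $\phi_j=(k_1k_2)*\phi_j$, and Fubini's theorem gives $I_3=\int J(y)\,dy$, where
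$$
J(y)=\int w(x)\,k_1(x-y)\sum_j\phi_j(y)\,\overline{e_j(x)}\,k_2(x-y)\,dx .
$$
For fixed $y$, the Fourier transform of $\overline e_j\,k_2(\cdot-y)$ is supported in the open unit ball about $-\eta_j$. These $n$ balls are pairwise spacelike separated, because their centers are at the same height and at mutual distance at least $6$. By Lemma \ref{L:causal}(2), the functions $\overline e_j\,k_2(\cdot-y)$ are orthogonal with respect to the weight $w$. By Cauchy--Schwarz,
$$
|J(y)|^2\le\int w(x)|k_1(x-y)|^2dx\cdot\sum_j|\phi_j(y)|^2\cdot\int w(x)|k_2(x-y)|^2dx .
$$
Apply \eqref{average} to the Schwartz functions $|k_1|^2$ and $|k_2|^2$, and use \eqref{phi}. We obtain
$$
|J(y)|\le C\,w_*(y)\,\|\widetilde g(y)\|\,\|\widetilde h(y)\| .
$$
Integrating in $y$ and using \eqref{tilde} gives $|I_3|\le Cq_1q_3$.

\smallskip\noindent{\em Conclusion.}
By \eqref{form} there is an absolute constant $C_0\ge1$ with
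$$
\re\langle\rho_\eps(f)v,v\rangle\ge q_1^2+q_2^2+q_3^2-C_0\eps\,(q_1q_2+q_2q_3+q_1q_3).
$$
The right side is nonnegative for $\eps=1/C_0$.

Now let $f\in\cA$ be arbitrary with $\|f\|<1$. Then $f_1=(1+f)/(1-f)$ belongs to $\cA$ and has nonnegative real part. For $v\in\cH$ and $v_1=(I-\rho_\eps(f))v$, Proposition \ref{P:hom} gives $\rho_\eps(f_1)v_1=(I+\rho_\eps(f))v$. Therefore
$$
\|v\|^2-\|\rho_\eps(f)v\|^2=\re\langle\rho_\eps(f_1)v_1,v_1\rangle\ge0 .
$$
The theorem follows by homogeneity.
\end{proof}

\section{Tetrablock contractions: nilpotent and almost special}\label{S:examples}

From now on $\eps$ is the absolute constant of Theorem \ref{T:contractive}. For any $\sigma>0$, applying $\rho_\eps$ to the three components of $\varpi\circ Y_\sigma$ gives a commuting triple $\bfT_\sigma$ with
\begin{equation}\label{calculus}
q(\bfT_\sigma)=\rho_\eps(q\circ\varpi\circ Y_\sigma)
\end{equation}
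for all polynomials $q$. By Theorem \ref{T:contractive}, $\bfT_\sigma$ is a tetrablock contraction. We apply $\rho_\eps$ entrywise to matrices over $\cA$, so that \eqref{calculus} holds for matrix polynomials too.

\subsection{Nilpotent tetrablock contractions}
We begin with a matrix function on which $\rho_\eps$ is large. Set
$$
F(z)=\sum_{j=1}^n\big(e^{i\nu_j\cdot z}+e^{i\nu_{2n+1-j}\cdot z}\big)\overline U_j,\qquad
W(x)=\sum_{j=1}^ne^{-i\nu_j\cdot x}U_j .
$$
The entries of $F$ lie in $\cA$ and are even in $z_2$. By \eqref{ell2},
\begin{equation}\label{sizes}
\|F(z)\|\le16\sqrt n\quad(z\in\overline\cT),\qquad\|W(x)\|\le8\sqrt n\quad(x\in\bR^3).
\end{equation}

Fix a scalar function $\chi\in L^2_{\Lambda\cap(\one-\Lambda)}$ of norm one, independent of $n$, and put
$$
g(x)=\theta^{3/2}\chi(\theta x),\qquad h(x)=e^{-i\theta x_0}g(x).
$$
Then $g$ is a unit vector in $L^2_{\Lambda\cap(\theta\one-\Lambda)}\subset L^2_{S_0}$, and $h$ is a unit vector in $L^2_{-S_0}$. Let $v=n^{-1/2}\sum_kb_k\otimes b_k$, where $(b_k)$ is the standard basis of $\bC^n$. This unit vector is fixed by $\overline U\otimes U$ for every unitary $U$. For an $n\times n$ matrix $\Phi$ over $\cA$, define
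$$
\cL(\Phi)=\int_{\bR^3}\big\langle(\Phi(x)\otimes W(x))v,v\big\rangle\,|g(x)|^2\,dx .
$$
The lower left entry of $\rho_\eps(\Phi)$ is $\eps^2\Delta P_-\big(\sum_j\overline e_j\,\Phi\otimes U_j\big)\Delta$. Apply it to $(\Delta^{-1}g)v$ and take the inner product with $(\Delta^{-1}h)v$. Since $\overline e_jg\overline h=e^{-i\nu_j\cdot x}|g|^2$, the result is $\eps^2\cL(\Phi)$. Both test vectors have norm at most one, so
\begin{equation}\label{lower}
\|\rho_\eps(\Phi)\|\ge\eps^2|\cL(\Phi)| .
\end{equation}
By \eqref{separation} the sets $\nu_j+S_0$, $1\le j\le2n$, are disjoint, so the functions $e^{i\nu_j\cdot x}g$ are orthonormal. Consequently
\begin{equation}\label{LF}
\cL(F)=\sum_{j=1}^n\langle(\overline U_j\otimes U_j)v,v\rangle=n .
\end{equation}
Comparing \eqref{sizes}, \eqref{lower} and \eqref{LF}, we see that $\rho_\eps$ increases the norm of $F$ by a factor of at least $\eps^2\sqrt n/16$. The next lemma replaces $F$ by a polynomial on the tetrablock. We give the monomial $a^ib^jt^k$ the \textbf{weighted degree} $i+j+2k$.

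\begin{lemma}\label{L:polynomial}
There are $\sigma>0$, a positive integer $N\le Cn^3$ and an $n\times n$ matrix polynomial $p$ of weighted degree at most $N$ such that
$$
\sup_\bE\|p\|\le1,\qquad\|p(\bfT_\sigma)\|\ge\frac{\eps^2}{32}\sqrt n .
$$
\end{lemma}

\begin{proof}
Let $\delta=1/1536$. Choose an absolute constant $\sigma_0\ge1$ for which $\int_{\|Z(x)\|>\sigma_0}|\chi|^2\le\delta$, and set
$$
\sigma=\sigma_0/\theta=2\sigma_0n^2,\qquad s_0=\frac\delta{3n\sigma},\qquad N=\Big\lceil\frac\pi{\delta s_0}\Big\rceil .
$$
Then $N\le Cn^3$, $s_0<\pi/6$, and $\int_{\|Z(x)\|>\sigma}|g|^2\le\delta$. The Fej\'er kernel $K_N$ satisfies $K_N(s)\le\pi^2/((N+1)s^2)$ on $[-\pi,\pi]$. So the probability measure $K_N(s)\,ds/2\pi$ gives mass at most $\delta$ to the set $|s|>s_0$.

The function $\widetilde F=F\circ Y_\sigma^{-1}$ is holomorphic on the balanced domain $\bS$. Its Fej\'er mean
\begin{equation}\label{Fejer}
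P(Y)=\int_{-\pi}^\pi\widetilde F(e^{is}Y)\,K_N(s)\,\frac{ds}{2\pi}\qquad(Y\in\bS)
\end{equation}
is a matrix polynomial of degree at most $N$ in $y_{11},y_{22},y_{12}$, bounded by $16\sqrt n$ on $\overline\bS$. Changing the sign of $z_2$ conjugates $Z(z)$ and $Y_\sigma(z)$ by $\operatorname{diag}(1,-1)$. Hence $\widetilde F$ and $P$ are even in $y_{12}$. Since $y_{12}^2=y_{11}y_{22}-\det Y$, we can write
$$
P=16\sqrt n\;p\circ\varpi
$$
with $p$ of weighted degree at most $N$. As $\varpi(\bS)=\bE$, we have $\sup_\bE\|p\|\le1$.

We now compare $P\circ Y_\sigma$ with $F$. Let $x\in\bR^3$ satisfy $\|Z(x)\|\le\sigma$. Then $Y=Y_\sigma(x)$ is unitary, and its eigenvalues have nonpositive real part. So $\|(I-e^{is}Y)^{-1}\|\le1$ for $|s|\le\pi/6$. For such $s$, formula \eqref{Cayley} applied to $e^{is}Y$ gives a matrix which is both symmetric and Hermitian, and hence equals $Z(x_s)$ for some $x_s\in\bR^3$. The resolvent identity gives $\|Z(x_s-x)\|\le2\sigma|s|$. If $|s|\le s_0$, it follows that
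$$
|\nu_j\cdot(x_s-x)|\le3n\|Z(x_s-x)\|\le2\delta\qquad(1\le j\le2n),
$$
and so $\|F(x_s)-F(x)\|\le32\delta\sqrt n$ by \eqref{ell2}. Evaluate \eqref{Fejer} at $rY$ and let $r\uparrow1$. For $|s|\le s_0$ we have $\widetilde F(re^{is}Y)\to F(x_s)$, and for the remaining $s$ we use \eqref{sizes}. This gives
$$
\|P(Y_\sigma(x))-F(x)\|\le64\delta\sqrt n\qquad\text{when }\|Z(x)\|\le\sigma .
$$
For all other real $x$ the left side is at most $32\sqrt n$. Hence
$$
|\cL(P\circ Y_\sigma)-\cL(F)|\le8\sqrt n\,\big(64\delta\sqrt n+32\delta\sqrt n\big)=n/2 .
$$
By \eqref{lower} and \eqref{LF}, $\|\rho_\eps(P\circ Y_\sigma)\|\ge\eps^2n/2$. Now divide by $16\sqrt n$ and use \eqref{calculus}.
\end{proof}

\begin{thm}\label{T:nilpotent}
There are absolute constants $c,C>0$ with the following property. For every $n\ge1$ there exist a tetrablock contraction $\bfT$ consisting of nilpotent matrices of size at most $Cn^{10}$, and an $n\times n$ matrix polynomial $p$ of degree at most $Cn^3$, such that
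$$
\sup_\bE\|p\|\le1\qquad\text{and}\qquad\|p(\bfT)\|\ge c\sqrt n .
$$
In particular, if $S\bfT S^{-1}$ has a tetrablock isometric lift, then $\|S\|\,\|S^{-1}\|\ge c\sqrt n$.
\end{thm}

\begin{proof}
Take $\sigma$, $N$ and $p$ from Lemma \ref{L:polynomial}, and write $\bfT_\sigma=(A,B,T)$. Let $J$ be the nilpotent forward shift on $\bC^{2N}$, and put
$$
\bfT'=(A\otimes J,\ B\otimes J,\ T\otimes J^2).
$$
For a scalar polynomial $q$, the operator $q(\bfT')$ is a compression of multiplication by $\lambda\mapsto q(\lambda A,\lambda B,\lambda^2T)$ on the $\cH$-valued Hardy space of the disk. This function is bounded on the disk by $\sup_\bE|q|$. So $\bfT'$ is a tetrablock contraction.

Choose a unit vector $x\in\bC^n\otimes\cH$ with $\|p(\bfT_\sigma)x\|\ge\eps^2\sqrt n/64$, and let $x'=x\otimes(1,\dots,1)/\sqrt{2N}$. If $p=\sum_{m=0}^Np_m$ is the decomposition by weighted degree, then $p(\bfT')=\sum_mp_m(\bfT_\sigma)\otimes J^m$. Each of the last $N$ coordinates of $p(\bfT')x'$ therefore equals $p(\bfT_\sigma)x/\sqrt{2N}$, and
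$$
\|p(\bfT')x'\|\ge2^{-1/2}\|p(\bfT_\sigma)x\|\ge\eps^2\sqrt n/100 .
$$
Let $\bfT$ be the restriction of $\bfT'$ to the joint invariant subspace of $\cH\otimes\bC^{2N}$ generated by the $n$ components of $x'$. Monomials of degree at least $2N$ vanish at $\bfT'$, so this subspace has dimension at most $n(2N)^3\le Cn^{10}$. The triple $\bfT$ is a nilpotent tetrablock contraction with $\|p(\bfT)\|\ge\eps^2\sqrt n/100$.

If $S\bfT S^{-1}$ has a tetrablock isometric lift, then $\|Sp(\bfT)S^{-1}\|\le1$, with $S$ acting entrywise. This gives the last assertion.
\end{proof}

\subsection{Almost special tetrablock contractions}
The direct sum over $n$ of the triples in Theorem \ref{T:nilpotent} is already a tetrablock contraction with $\kappa=\infty$. To control its fundamental operators, we first move each summand toward the point $(1,1,1)$ of the distinguished boundary.

For $-1<r<1$, the map $Y\mapsto(Y+rI)(I+rY)^{-1}$ is a bijection of $\overline\bS$. Under $\varpi$ it induces one of the automorphisms of the tetrablock described in \cite{AWY}, namely
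$$
\varphi_r(a,b,t)=\frac{\big(r+a+r^2b+rt,\ \ r+r^2a+b+rt,\ \ r^2+ra+rb+t\big)}{1+ra+rb+r^2t}.
$$
The denominator is $\det(I+rY)$, so it has no zeros on $\overline\bE$. The inverse of $\varphi_r$ is $\varphi_{-r}$. It follows that $\varphi_r$ takes tetrablock contractions to tetrablock contractions and preserves $\kappa$.

\begin{lemma}\label{L:push}
Let $(A_0,B_0,T_0)$ be a tetrablock contraction consisting of nilpotent matrices, let $0<s<1$, and put $(A,B,T)=(sA_0,sB_0,s^2T_0)$. For $0<r<1$ write $(A_r,B_r,T_r)=\varphi_r(A,B,T)$, and let $G_1(r),G_2(r)$ be the fundamental operators of $(A_r^*,B_r^*,T_r^*)$. Then:
\begin{enumerate}
\item $T_r$ has spectrum $\{r^2\}$, and $(A_r,B_r,T_r)\to(I,I,I)$ as $r\uparrow1$.
\item For $r$ near $1$ the matrix $D_{T_r^*}$ is invertible, and there are unitary matrices $O_r$ and a matrix $H$ with $0\le H\le I$ such that
$$
O_r^*G_1(r)O_r\to H,\qquad O_r^*G_2(r)O_r\to I-H\qquad\text{as }r\uparrow1 .
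$$
\end{enumerate}
\end{lemma}

\begin{proof}
By nilpotency, $Q_r=I+rA+rB+r^2T$ is invertible for every $r$, including $r=1$. At $r=1$ all three numerators of $\varphi_r$ equal its denominator. Also $\varphi_r(0,0,0)=(r,r,r^2)$. This proves (1).

Multiplying out, and keeping adjoints on the right, gives
\begin{align*}
Q_r(I-T_rT_r^*)Q_r^*&=(1-r^2)N_0(r),\\
Q_r(A_r^*-B_rT_r^*)Q_r^*&=(1-r^2)N_1(r),\\
Q_r(B_r^*-A_rT_r^*)Q_r^*&=(1-r^2)N_2(r),
\end{align*}
where
\begin{align*}
N_0(r)&=(1+r^2)(I-TT^*)+2r\re\big((A+B)(I-T^*)\big),\\
N_1(r)&=(I+rA)(rI+A)^*-(B+rT)(rB+T)^*,\\
N_2(r)&=(I+rB)(rI+B)^*-(A+rT)(rA+T)^*.
\end{align*}
Observe that $N_0(1)=N_1(1)+N_2(1)$. By \eqref{Psi},
$$
\|(I+A)^{-1}(B+T)\|=s\,\|(I+sA_0)^{-1}(B_0+sT_0)\|\le s<1 .
$$
So $N_1(1)$ is positive definite, and likewise $N_2(1)$. Hence for $r$ near $1$ the matrices $N_0(r)$ and $D_{T_r^*}$ are positive definite. The first identity then says that
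$$
O_r=(1-r^2)^{1/2}D_{T_r^*}^{-1}Q_r^{-1}N_0(r)^{1/2}
$$
is unitary. The other two, together with \eqref{fund}, say that
$$
O_r^*G_i(r)O_r=N_0(r)^{-1/2}N_i(r)N_0(r)^{-1/2}\qquad(i=1,2).
$$
As $r\uparrow1$ the right sides converge to two positive matrices with sum $I$.
\end{proof}

We write $\|\cdot\|_1$ for the trace norm.

\begin{thm}\label{T:main}
For every $\gamma>0$ there is a tetrablock contraction $(A,B,T)$ on a separable Hilbert space with the following properties.
\begin{enumerate}
\item $\kappa(A,B,T)=\infty$. Thus no triple similar to $(A,B,T)$ has a tetrablock isometric lift or a tetrablock unitary dilation.
\item $T^k\to0$ and $T^{*k}\to0$ strongly, and each of $A-I$, $B-I$, $T-I$ has trace norm less than $\gamma$.
\item The fundamental operators $G_1,G_2$ of $(A^*,B^*,T^*)$ satisfy
$$
\big\|[G_1,G_2]\big\|_1<\gamma,\qquad\big\|[G_1^*,G_1]-[G_2^*,G_2]\big\|_1<\gamma .
$$
Moreover, $\|G_1-H\|_1<\gamma$ and $\|G_2-(I-H)\|_1<\gamma$ for some operator $H$ with $0\le H\le I$.
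\end{enumerate}
\end{thm}

\begin{proof}
Fix $m\ge1$. Theorem \ref{T:nilpotent} gives a nilpotent matrix tetrablock contraction $(A_0,B_0,T_0)$ and a matrix polynomial $p$, of norm at most one on $\bE$, with $\|p(A_0,B_0,T_0)\|>m$. This inequality persists for $(sA_0,sB_0,s^2T_0)$ if $s<1$ is close to $1$. Fix such an $s$ and apply Lemma \ref{L:push}. Every triple $(A_r,B_r,T_r)$ has $\kappa>m$.

The limiting pair $(H,I-H)$ in the lemma satisfies \eqref{com}, and the dimension does not change with $r$. So we can fix $r$ so close to $1$ that, for the triple $\bfT^{(m)}=(A_r,B_r,T_r)$ and the matrix $H^{(m)}=O_rHO_r^*$, all seven trace norms in (2) and (3) are less than $2^{-m}\gamma$.

Let $(A,B,T)=\bigoplus_m\bfT^{(m)}$. This is a tetrablock contraction with $\kappa>m$ for every $m$, which proves (1). The strong limits in (2) hold because $T$ is a direct sum of contractions of spectral radius less than one. The fundamental operators of a direct sum are the direct sums of the fundamental operators, by uniqueness in \eqref{fund}. The trace norm estimates now follow by summation, with $\bigoplus_mH^{(m)}$ as the operator $H$.
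\end{proof}

\begin{remark}
In Theorem \ref{T:main} the pair $(H,I-H)$ satisfies \eqref{com}, and $\|H+z(I-H)\|\le1$ for $|z|\le1$. By \cite[Section 2.2]{BS}, the triple
$$
(M_{H+z(I-H)},\ M_{(I-H)+zH},\ M_z)
$$
is therefore a tetrablock isometry on $H^2(\cD_{T^*})$. Its first two entries are within $2\gamma$, in operator norm, of those of the pseudo-commutative lift \eqref{lift}, and the third entries agree. So the Ball--Sau lift can be arbitrarily close to a tetrablock isometry while $\kappa(A,B,T)$ is infinite.
\end{remark}

\subsection{Other domains}
The representation $\rho_\eps$ is contractive on all of $\cA$, and not only on the functions which are even in $z_2$. The construction therefore applies to any set through which $\varpi$ factors.

\begin{corollary}\label{C:domains}
Let $\Omega\subset\bC^d$ be a bounded domain with polynomially convex closure. Suppose there are polynomial maps $\iota\colon\overline\bS\to\overline\Omega$ and $\psi\colon\overline\Omega\to\overline\bE$ with $\psi\circ\iota=\varpi$. Then there is an $\Omega$-contraction $\bfT$ with $\kappa_n(\bfT)\ge c\sqrt n$ for every $n$. In particular, rational dilation does not hold up to similarity on
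\begin{enumerate}
\item any irreducible bounded symmetric domain of rank at least two, in its standard convex realization;
\item the hexablock {\rm(}see \cite{PT}{\rm)} and the domains $G_{1,m}$, $m\ge1$, of \cite{GMPP}.
\end{enumerate}
\end{corollary}

\begin{proof}
For each $n$ take $\sigma$ and $p$ from Lemma \ref{L:polynomial}, and apply $\rho_\eps$ to the components of $\iota\circ Y_\sigma$. By Theorem \ref{T:contractive} and polynomial convexity, the resulting tuple is an $\Omega$-contraction. The matrix polynomial $p\circ\psi$ has norm at most one on $\overline\Omega$, and its value at this tuple is $p(\bfT_\sigma)$. Now take the direct sum over $n$.

The hypothesis on $\iota$ and $\psi$ holds whenever $\overline\bS$ or $\overline\bE$ is a linear retract of $\overline\Omega$. In case (1), the projection onto the Peirce $2$-space of a rank-two tripotent retracts $\Omega$ linearly onto a Lie ball of dimension at least three (see \cite{Loos}). A coordinate projection retracts that ball onto the three-dimensional Lie ball, which is linearly equivalent to $\bS$. In case (2) the closures are polynomially convex \cite{GMPP,PT}. The closed hexablock lies between $\{0\}\times\overline\bE$ and $\bC\times\overline\bE$, so it has $\overline\bE$ as a linear retract. The corresponding fact for $\overline{G_{1,m}}$ is proved in \cite{GMPP}.
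\end{proof}

\noindent
\textbf{Epilogue.} An $n\times n$ operator matrix with contractive entries has norm at most $n$. Together with Theorem \ref{T:nilpotent} this gives
$$
c\sqrt n\le\sup\{\kappa_n(\bfT)\colon\bfT\text{ a tetrablock contraction}\}\le n .
$$
We have not determined the exact order of growth. Our construction needs arbitrarily many extreme rays of the cone, so it does not address the polydisks, whose cones have only finitely many.

\end{document}
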